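# Exact string solutions beyond the chiral null models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend to all orders in $\alpha'$ a class of string backgrounds which contains the chiral null models, but whose members need have neither a chiral coupling nor a null Killing vector. The exact equations form a triangular chain of flat-space Poisson equations. They differ from the leading-order ones by a single source term, cubic in harmonic functions, which we find in closed form for the bosonic, type II and heterotic strings. No change of scheme removes this term, so Tseytlin's generalized chiral null models are corrected, contrary to his suggestion. The term does vanish in several large families. These include the two-vector null models with arbitrary Maxwell fields, and the chiral null models of the $(0,1)$ heterotic string.

## 1. Introduction

The classical equations of string theory are an infinite series in $\alpha'$, of which only the first few terms are known. Backgrounds that solve them to all orders are therefore scarce, especially those that depend on arbitrary functions. The principal family consists of the chiral null models of Horowitz and Tseytlin [1], which contain plane-fronted waves, the fundamental string [2] and extremal electric black holes. Their exactness rests on two properties. There is a null Killing vector, and the metric and antisymmetric tensor are tuned so that the string couples to them chirally. Callan, Maldacena and Peet [3] extended the argument to several oscillating strings, keeping both properties.

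Much less is known when either property is lost. A second, non-chiral vector coupling was considered in [1], where exactness was established only for constant field strengths. Tseytlin [4] added this coupling to the full chiral null model, found the leading-order equations, and suggested that they should be exact in some scheme. Waves without a null Killing vector have been argued to be exact when all their scalar invariants vanish [5], a condition which excludes the fundamental string.

We will show that both properties can be given up together. Every leading-order solution in the resulting class extends to all orders in $\alpha'$, and in a suitable scheme only one function in the metric changes. Its equation acquires a source built from the Virasoro–Shapiro ratio of gamma functions. In the chiral null models the dependence on $\alpha'$ can be redefined away. Here it cannot, but it can be determined completely.

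The method combines three existing ideas. The first is the counting of boost weights used for plane waves [6]; a related truncation occurs in string field theory [7]. The second is the first-order form of the $\sigma$-model, familiar from duality [8] and from non-renormalization theorems for non-relativistic strings [9]. The third is the relation between conformal perturbation theory and sphere amplitudes [10,11]. The new point is that in first-order form there are two independent weights, which together truncate the Weyl anomaly at cubic order in the couplings. One four-point function then fixes the answer.

Section 2 introduces the models and states the exact equations, and Section 3 gives examples. The main result is derived for the bosonic string in Section 4 and for the superstring and heterotic string in Section 5. In Section 6 we show that the correction cannot be removed. Section 7 has some closing comments, and the leading-order equations are obtained in Appendix A.

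## 2. Null models without chirality

### 2.1. Review of previous work

We follow the conventions of [1]. The action is $I=\frac1{\pi\alpha'}\int d^2z\,L$, the coordinates are $(u,v,x^i)$ with $i=1,\dots,d$, and ${\cal R}=\frac14\sqrt\gamma R^{(2)}$. The chiral null model is

$$
L=H^{-1}\partial u\,(\bar\partial v+K\bar\partial u+2A_i\bar\partial x^i)+\partial x_i\bar\partial x^i+\alpha'{\cal R}\phi ,\tag{2.1}
$$

where $H$ is the function called $F^{-1}$ in [1]. Its leading-order equations are linear, and there is a scheme in which they are exact. This was shown for $H=H(x)$ in [1] and extended to $H=H(x,u)$ in [3]. A recent check at first order in $\alpha'$ is in [12]. The generalized model of [4] is the $u$-independent case of (2.1) with an additional $\partial x^i\bar\partial u$ coupling.

As in [1,2], a change of scheme is a local redefinition of the couplings, with $2n$ derivatives at order $\alpha'^n$. It need not be generally covariant, but we require it to respect translations, transverse rotations and the boost in the $(u,v)$-plane. Thus a family of backgrounds is exact in some scheme if universal local terms can be added to it so that it solves the covariant string equations. Throughout, "exact" means to all orders in $\alpha'$ at string tree level.

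### 2.2. The general model

We shall study

$$
L=H^{-1}\partial u\,\big[\bar\partial v+(K+vN)\bar\partial u+2A_i\bar\partial x^i\big]+2C_i\,\partial x^i\bar\partial u+\partial x_i\bar\partial x^i+\alpha'{\cal R}\phi ,\tag{2.2}
$$

$$
\phi=\phi_0+b_ix^i-\tfrac12\ln H .
$$

The functions $H,K,N,A_i,C_i$ all depend on $x$ and $u$. The vector $b_i$ is constant, and the total central charge is taken to be critical. The coupling $C_i$ removes any relation between $G_{ui}$ and $B_{ui}$. The coupling $N$ breaks the symmetry under shifts of $v$, and with it the conservation of the chiral current $H^{-1}\partial u$.

Define

$$
W_i=A_i+HC_i,\qquad W_{ij}=2\partial_{[i}W_{j]},\qquad f_{ij}=2\partial_{[i}C_{j]},\qquad D_i=\partial_i-2b_i,\qquad \Delta=D_i\partial_i .
$$

The metric is $H^{-1}du\,[dv+(K+vN)du+2W_idx^i]+dx_idx^i$. The leading-order equations (Appendix A) are

$$
\begin{gathered}
\Delta H=0,\qquad D_if_{ij}=\partial_jN,\qquad D_i(W_{ij}-2Hf_{ij})+\partial_j\partial_uH=0,\\
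\Delta K-2(\partial_u+N)(D_iW_i-\partial_uH)=2f_{ij}(W_{ij}-Hf_{ij})+4W_i\partial_iN .
\end{gathered}\tag{2.3}
$$

Shifts of $v$ and gauge transformations of the antisymmetric tensor act as

$$
W_i\to W_i+\partial_i\eta,\qquad K\to K+2(\partial_u+N)\eta,\qquad C_i\to C_i+\partial_i\lambda .\tag{2.4}
$$

By solving Poisson equations for $\eta$ and $\lambda$ we can locally impose $D_iW_i=\partial_uH$ and $D_iC_i=-N$. We use this gauge from now on.

### 2.3. The exact equations

Our main result is that *there is a scheme in which (2.2) is conformal to all orders in $\alpha'$ whenever*

$$
\Delta H=0,\qquad \Delta C_i=0,\qquad N=-D_iC_i,\tag{2.5}
$$

$$
\Delta W_j=2D_i(Hf_{ij}),\qquad D_iW_i=\partial_uH,\tag{2.6}
$$

$$
\Delta K=2f_{ij}(W_{ij}-Hf_{ij})+4W_i\partial_iN+\Sigma .\tag{2.7}
$$

Apart from $\Sigma$, these are (2.3) in our gauge.

To write $\Sigma$, let $\partial_{(1)},\partial_{(2)},\partial_{(3)}$ be transverse gradients acting on the first, second and third factor of a product, and put

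$$
s=-\tfrac{\alpha'}2\,\partial_{(1)}\!\cdot\partial_{(2)},\qquad t=-\tfrac{\alpha'}2\,\partial_{(1)}\!\cdot\partial_{(3)} .
$$

Let $\epsilon=1$ if the $\partial$-sector of the string is bosonic and $\epsilon=0$ if it is supersymmetric. Define $\bar\epsilon$ in the same way for the $\bar\partial$-sector. Then

$$
\begin{aligned}
\Sigma={}&-\alpha'\Big({\cal V}\rho-\frac1s-\frac1t\Big)\big(\partial_i\partial_jH\,f_{ik}f_{jk}+2\,\partial_iH\,f_{ik}\,\partial_kN+H\,\partial_kN\,\partial_kN\big)\\
&+\epsilon\,\frac{st\,{\cal V}\rho}{1+s+t}\,\big(H f_{ij}f_{ij}-2HNN\big),
\end{aligned}\tag{2.8}
$$

where

$$
{\cal V}=\frac{\Gamma(1+s)\Gamma(1+t)\Gamma(1-s-t)}{\Gamma(1-s)\Gamma(1-t)\Gamma(1+s+t)},\qquad
\rho=\frac1s+\frac1t+\bar\epsilon\Big(\frac1{1-s}+\frac1{1-t}\Big).\tag{2.9}
$$

The function ${\cal V}=1+2\zeta(3)\,st(s+t)+\dots$ equals one when $s$ or $t$ vanishes. Both kernels in (2.8) are therefore power series in $s$ and $t$, and $\Sigma$ is local at each order. For $N=0$ its expansion begins

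$$
\Sigma=-2\bar\epsilon\,\alpha'\,\partial_i\partial_jH\,f_{ik}f_{jk}-\tfrac12\epsilon\,\alpha'\,\partial_kH\,\partial_k(f_{ij}f_{ij})+O(\alpha'^2).
$$

In the type II theory the first term is instead

$$
\Sigma=-\tfrac12\zeta(3)\,\alpha'^3\,\partial_i\partial_j\partial_m\partial_nH\;\partial_m\partial_n(f_{ik}f_{jk})+\dots .
$$

The system is triangular. One chooses $d+1$ harmonic functions $H,C_i$ with arbitrary $u$-dependence. Then (2.6) is a Maxwell equation with a conserved source, and (2.7) is a Poisson equation. Hence every leading-order solution extends locally to an exact one, and only $K$ is corrected.

### 2.4. Some special cases

*Chiral null models.* For $C_i=0$ we have $\Sigma=0$, and we recover [1,3]. (A term $\phi(u)$ in the dilaton can be absorbed into $H$ by redefining $u$.) This holds for all $\epsilon,\bar\epsilon$. In particular it holds for the $(0,1)$ heterotic string, where corrections to all orders were expected in [1]. Any such corrections are artifacts of the scheme.

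*Plane-fronted waves.* For $H=1$ and $N=0$ we again have $\Sigma=0$. The waves with two arbitrary Maxwell fields are thus exact, and the infinite series of corrections noted in [1] can be redefined away.

For $H=1$ and $N\ne0$ one finds $\Sigma=-\bar\epsilon\alpha'\Delta(N^2)$, which is absorbed by a local shift of $K$. These are among the waves of [5], where it is shown that they have no null or timelike Killing vector if $\partial_iN\neq0$.

*Self-dual fields.* Suppose that $b_i=N=0$, that $H$ and $f_{ij}$ live in four transverse dimensions, and that $f_{ij}$ is self-dual. The symmetrized matrix product of two self-dual forms is proportional to $\delta_{ij}$, so the first line of (2.8) vanishes by $\partial^2H=0$. These non-chiral solutions are uncorrected when $\epsilon=0$.

*Twisting models.* If $N=0$ and nothing depends on $u$, the same equations make the dual model

$$
\tilde L=K^{-1}(\partial u-2C_i\partial x^i)(\bar\partial v+H\bar\partial u+2A_j\bar\partial x^j)+\partial x_i\bar\partial x^i+\alpha'{\cal R}\big(\phi_0+b_ix^i-\tfrac12\ln K\big)\tag{2.10}
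$$

conformal (Section 4.6). Here we may set $H=0$, which gives $\Sigma=0$. The result is the two-vector model of Section 5.4 of [1]. It is now seen to be exact for any two Maxwell fields $A_i,C_i$, provided $\Delta K=4f_{ij}\partial_iA_j$.

## 3. Examples of solutions

We take the type II string with $b_i=0$.

### 3.1. A fundamental string in a $v$-dependent wave

Let $r$ be the radius in the directions $x^3,\dots,x^8$. Set $H=1+Q/r^4$ and $\omega=\frac16r^2-\frac12Q/r^2$, so that $\partial^2\omega=2H$. Then

$$
N=\nu x^1,\qquad C=-\nu x^1x^2\,dx^2,\qquad W=\nu\,\omega\,dx^1,
$$

$$
K=\nu^2\big[\tfrac1{24}r^4-Q\ln r-2(x^2)^2\omega\big]
$$

solve (2.5)–(2.7). Since $H$ and $C$ depend on different coordinates, $s$ and $t$ act as zero and $\Sigma=0$. This is a smeared fundamental string for which $\partial_v$ is not a Killing vector, and it receives no corrections.

### 3.2. Solutions with both Kaluza–Klein gauge fields

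Let $C_idx^i=C\,dy$ and $A_idx^i=A\,dy$, where $y$ is a transverse direction on which nothing depends. Equations (2.5)–(2.7) say that $H,C,A$ are harmonic, that $\partial_uH=0$, and that

$$
\partial^2K=4\,\partial_iC\,\partial_iA-\frac4{\alpha'}(s+t)\,{\cal V}(s,t)\,HCC .\tag{3.1}
$$

In three transverse dimensions take $H=1+Q/r$, $C=p/r$ and $A=q/r$. On reduction to four dimensions these are the electrically charged solutions of [4] with both left and right charges.

Derivatives of $1/r$ are traceless, and up to traces $\partial_{i_1}\cdots\partial_{i_m}r^{-1}=(-1)^m(2m-1)!!\,x_{i_1}\cdots x_{i_m}r^{-2m-1}$. With $M=m+n$ it follows that

$$
(\partial_{(1)}\!\cdot\partial_{(2)})^m(\partial_{(1)}\!\cdot\partial_{(3)})^n\;\frac1r\,\frac1r\,\frac1r=\frac{(2m-1)!!\,(2n-1)!!\,M!}{r^{2M+3}} .
$$

Writing $(s+t){\cal V}=\sum v_{mn}s^mt^n$, we obtain the complete formal series

$$
K=1+\frac{\tilde Q}r+\frac{2pq}{r^2}+Qp^2\sum_{M\ge1}v_{mn}\Big(-\frac{\alpha'}2\Big)^{M-1}\frac{(2m-1)!!\,(2n-1)!!\,(M-1)!}{(2M+1)\,r^{2M+1}} .\tag{3.2}
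$$

The sum begins $\frac23r^{-3}-8\zeta(3)\alpha'^3r^{-9}+\dots$, and its first term agrees with [4].

For exponential profiles the series can be summed. Take

$$
A=0,\qquad C=e^{\mu x^1}\cos\mu x^2,\qquad H=1+h\,e^{-\mu x^1}\cos\mu x^3 .
$$

On the non-constant part of $H$, both $s$ and $t$ act as the number $\frac12\alpha'\mu^2$. Hence

$$
K=h\,\frac{\Gamma(1+\frac12\alpha'\mu^2)^2\,\Gamma(1-\alpha'\mu^2)}{\Gamma(1-\frac12\alpha'\mu^2)^2\,\Gamma(1+\alpha'\mu^2)}\;e^{\mu x^1}\cos\mu x^3\,\big(\tfrac12\cos2\mu x^2-\mu x^1\big).\tag{3.3}
$$

Its expansion converges for $\alpha'\mu^2<1$.

## 4. Conformal invariance

We first treat the bosonic string with $b_i=0$. Free spectator directions affect only the central charge, so we may assume $d\geq6$. We use three standard properties of $\sigma$-model perturbation theory; see [13] for (a) and (b), and [10,11] for (c).

**(a)** The Weyl anomaly is local at each order in $\alpha'$. Different renormalization prescriptions are related by local redefinitions of the couplings.

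**(b)** The anomaly coefficients are related to the variational derivatives of the gauge-invariant effective action by an invertible local operator. At leading order, $\delta S/\delta B_{MN}\propto\sqrt{-G}\,e^{-2\phi}\bar\beta^{B\,MN}$.

**(c)** The conformal invariance conditions reproduce the sphere amplitudes. Perturb a free theory by $(1,1)$ primaries $V_1,\dots,V_m$ of definite momenta, and solve the conditions iteratively. The multilinear term of the solution has a simple pole where the total momentum is on shell. Its residue, up to total derivatives, is the analytically continued integral of the operator product. For $m=3$,

$$
V_{123}\simeq\frac1{\pi\alpha'^2\,\delta}\int d^2z\,\big[V_3(1)V_2(z)V_1(0)\big]_{(1,1)} .\tag{4.1}
$$

Here the bracket selects the term of level $(1,1)$, whose dimension is $(1+\delta,1+\delta)$. The pole is the factor $\int d^2y\,|y|^{2\delta-2}\simeq\pi/\delta$ from the region in which all three operators collide.

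### 4.1. First-order form

Introduce fields $\beta,\bar\beta$ of dimensions $(1,0)$ and $(0,1)$, with

$$
\begin{aligned}
L_1={}&\beta\bar\partial v+\bar\beta\partial u+\partial x_i\bar\partial x^i+\alpha'{\cal R}(\phi_0+b_ix^i)\\
&-H\beta\bar\beta+(K+vN)\beta\bar\partial u+2A_i\beta\bar\partial x^i+2C_i\partial x^i\bar\partial u .
\end{aligned}\tag{4.2}
$$

Completing the square gives the classical Lagrangian (2.2) together with a term $-H\beta'\bar\beta'$. The shifted fields do not propagate, so integrating over them produces only local terms. These are the dilaton shift $-\frac12\ln H$ [8] and a change of scheme, as in the calculation of [2]. By (a) it suffices to study (4.2).

We expand about the free theory in the first line, whose propagators are

$$
\langle x^i(z)x^j(0)\rangle=-\tfrac{\alpha'}2\delta^{ij}\ln|z|^2,\qquad \langle v(z)\beta(0)\rangle=\frac{\alpha'}z,\qquad\langle u(z)\bar\beta(0)\rangle=\frac{\alpha'}{\bar z}.\tag{4.3}
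$$

The advantage of this form is that $H^{-1}$ never appears.

### 4.2. Truncation of the anomaly

Assign the weights

$$
v:(1,0),\qquad\beta:(-1,0),\qquad u:(0,-1),\qquad\bar\beta:(0,1).
$$

The propagators conserve both weights. The vertices do so as well if the couplings and $\partial_u$ are given the weights

$$
H:(1,-1),\qquad A_i,W_i:(1,0),\qquad K:(1,1),\qquad C_i,\ N,\ \partial_u:(0,1).\tag{4.4}
$$

Every Feynman graph is then homogeneous. We use a subtraction which preserves the weights and $O(d)$, and which normal-orders single vertices.

The anomaly is an operator of dimension two and spin zero. The world-sheet field equations express $\partial u$, $\bar\partial v$, $\bar\partial\beta$, $\partial\bar\beta$ and $\partial\bar\partial x^i$ through terms of higher order in the couplings. The anomaly can therefore be expanded in the operators

$$
v^kJ\bar J,\qquad v^k{\cal R},\qquad J\in\{\beta,\partial x^i,\partial v\},\quad \bar J\in\{\bar\beta,\bar\partial x^i,\bar\partial u\},\quad k\ge0 .
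$$

The coefficient of any of these has first weight at most one, and second weight $-1$, $0$ or $1$.

By (4.4), a monomial of first weight zero is made of $C$, $N$ and $\partial_u$, each of which raises the second weight. A monomial of first weight one contains in addition exactly one of $H,W,K$. Negative first weight is impossible. Apart from the constant central charge, the only possible terms are therefore the following, where $C$ also stands for $N$ and transverse derivatives are suppressed.

| Operator | Coefficient | Possible terms |
|---|---|---|
| $\beta\bar\beta$ | ${\cal B}^H$ | $H$ |
| $\partial x^i\bar\partial u,\ \ v\beta\bar\partial u$ | ${\cal B}^C_i,\ {\cal B}^N$ | $C$ |
| $\beta\bar\partial x^j$ | ${\cal B}_j$ | $W,\ \partial_uH,\ HC$ |
| $\beta\bar\partial u$ | ${\cal B}^K$ | $K,\ \partial_uW,\ \partial_u^2H,\ WC,\ C\partial_uH,\ H\partial_uC,\ HCC$ |

This holds at every loop order. At relative order $\alpha'^n$ each term has $2n+2$ derivatives, or $2n+3$ in ${\cal B}^N$, with $N$ counted as one derivative.

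### 4.3. Removing the linear and bilinear corrections

We now show that there are local expressions $X_j$, $Y$ and $\Sigma'$, all of order $\alpha'$, with the following property. The model (4.2) with couplings $H,C,N,W+X,K+Y$ is conformal whenever (2.5)–(2.7) hold with $\Sigma'$ in place of $\Sigma$. Here $X_j$ is of type $HC$, $\Sigma'$ is of type $HCC$, and $Y$ is bilinear or cubic of weight $(1,1)$.

Use (2.5)–(2.7) to eliminate $N$, $\partial_iW_i$, and every Laplacian acting on a single field. We call the result the reduced form of an expression. Suppose that $X,Y,\Sigma'$ have been chosen so that the reduced anomaly vanishes below order $\alpha'^n$. This is true for $n=1$ by (2.3). Consider the terms of order $\alpha'^n$.

*Linear terms.* By $O(d)$ invariance and the derivative count, each linear term in the table contains a Laplacian when $n\geq1$. It therefore vanishes or reduces to terms of higher degree. In particular ${\cal B}^H={\cal B}^C_i={\cal B}^N=0$.

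*The coefficient ${\cal B}_j$.* Its reduced form is bilinear in $H$ and $C$, with at least four derivatives. At most two of them can be contracted with $C_i$ or carry the free index. The others occur in pairs $\partial_{(1)}\cdot\partial_{(2)}$. On a product of two harmonic functions $2\partial_{(1)}\cdot\partial_{(2)}=\partial^2$, so

$$
{\cal B}_j=\partial^2X^{(n)}_j
$$

with $X^{(n)}_j$ local.

To see that $X^{(n)}_j$ is divergence-free, pass to the second-order form at a point where $H\ne0$. The antisymmetric part of the anomaly is then proportional to $H^{-1}du\wedge{\cal B}_jdx^j$. With its indices raised it is a constant times ${\cal B}_j\,\partial_v\wedge\partial_j$, and $\sqrt{-G}e^{-2\phi}$ is constant. Gauge invariance makes $\delta S/\delta B_{MN}$ identically divergence-free. Since the lower orders vanish, (b) gives

$$
\partial_j{\cal B}_j=0 .\tag{4.5}
$$

This is a polynomial identity in the momenta of $H$ and $C$. Cancelling the factor $\partial_{(1)}\cdot\partial_{(2)}$ gives $\partial_jX^{(n)}_j=0$. Thus ${\cal B}_j$ is the Maxwell operator applied to $X^{(n)}$, and it is cancelled by a shift of $W_j$ of order $\alpha'^n$. By (2.3), this shift changes ${\cal B}^K$ at the same order only by terms $HCC$.

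*The coefficient ${\cal B}^K$.* The same count shows that every reduced term of type $WC$, $C\partial_uH$ or $H\partial_uC$ contains a factor $\partial_{(1)}\cdot\partial_{(2)}$. It is therefore the Laplacian of a local expression, up to terms containing $\partial^2W$, which are of type $HCC$ by (2.6). We cancel the Laplacians by a shift of $K$. What remains is of type $HCC$, and is cancelled by the choice of $\Sigma'$ at order $\alpha'^n$.

This completes the induction. It remains to find $\Sigma'$.

### 4.4. The cubic term

By (4.4), $\Sigma'$ contains no $u$-derivatives. It is thus determined by its part multilinear in three $u$-independent waves,

$$
H=e^{k_1\cdot x},\qquad C_i=\sum_{a=2,3}c_{ai}\,e^{k_a\cdot x},\qquad N=\sum_{a=2,3}n_a\,e^{k_a\cdot x}.
$$

The $k_a$ are complex null vectors, and $n_a=-c_a\cdot k_a$. Put $P=k_1+k_2+k_3$ and

$$
(s,t,w)=-\tfrac{\alpha'}2\,(k_1\!\cdot k_2,\ k_1\!\cdot k_3,\ k_2\!\cdot k_3),\qquad s+t+w=-\tfrac{\alpha'}4P^2 .
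$$

With $f_{a\,ij}=2k_{a[i}c_{a\,j]}$, we also define

$$
\begin{gathered}
p_a=c_a\cdot k_1-n_a,\qquad q_2=c_2\cdot k_3,\qquad q_3=c_3\cdot k_2,\\
\xi_{aj}=k_{1i}f_{a\,ij}+n_ak_{aj}=(k_1\cdot k_a)\,c_{aj}-p_ak_{aj},\\
T=\xi_2\cdot\xi_3,\qquad U=\tfrac12f_{2\,ij}f_{3\,ij}-n_2n_3 .
\end{gathered}
$$

We compute the residue of $K$ at $P^2=0$ in two ways.

**From the equations.** The solution of (2.6) is

$$
W_j=\sum_{a=2,3}\frac{\xi_{aj}}{k_1\cdot k_a}\,e^{(k_1+k_a)\cdot x}.
$$

Its $a=2$ term contributes to the source in (2.7) the amount

$$
\frac{4\,(\xi_{3j}+k_{2i}f_{3\,ij})\,\xi_{2j}}{k_1\cdot k_2}=\frac{4T}{k_1\cdot k_2}+2f_{2\,ij}f_{3\,ij}.
$$

The $a=3$ term gives the same with $2\leftrightarrow3$, and $-2Hf_{ij}f_{ij}$ gives $-4f_{2\,ij}f_{3\,ij}$. Writing $\sigma'$ for the multilinear part of $\Sigma'$, we find

$$
P^2K_{123}=-2\alpha'\Big(\frac1s+\frac1t\Big)T+\sigma' .\tag{4.6}
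$$

The shift $Y$ has no pole at $P^2=0$, so it does not affect the residue.

**From the world sheet.** The three perturbations of the free theory are the primaries

$$
V_1=-\beta\bar\beta\,e^{k_1\cdot x},\qquad V_a=(2c_a\cdot\partial x+n_a\beta v)\,\bar\partial u\,e^{k_a\cdot x}.
$$

The only operator of level $(1,1)$ in their product is $\beta\bar\partial u\,e^{P\cdot x}$. By (4.3) its coefficient is $|z|^{2s}|1-z|^{2w}\Lambda(z)\bar\Lambda(\bar z)$, with

$$
\Lambda=\alpha'^2\Big(\frac{p_2}z-\frac{q_2}{1-z}\Big)\Big(p_3+\frac{q_3}{1-z}\Big)-\frac{2\alpha'c_2\cdot c_3+\alpha'^2n_2n_3}{(1-z)^2},\qquad
\bar\Lambda=\alpha'\Big(\frac1{\bar z^2}+1\Big).
$$

The two terms of $\bar\Lambda$ are the contractions of $\bar\beta$ with the two factors $\bar\partial u$. Using $U=(k_2\cdot k_3)(c_2\cdot c_3)-q_2q_3-n_2n_3$, we can write

$$
\Lambda=\alpha'^2\left[\frac{p_2p_3}z+\frac{p_2q_3}{z(1-z)}-\frac{p_3q_2}{1-z}+\frac{\epsilon\,U-\frac2{\alpha'}(1-w)\,c_2\cdot c_3}{(1-z)^2}\right].\tag{4.7}
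$$

Here $\epsilon=1$; we display it for use in Section 5.

Set $s+t+w=0$. For rational functions with poles at $0$ and $1$, the complex beta integral factorizes [14]:

$$
\int d^2z\,|z|^{2s}|1-z|^{2w}g(z)\bar g(\bar z)=-\pi{\cal V}\,\frac{sw}t\,[g]\,[\bar g],\qquad
[g]\equiv\frac{\Gamma(1+s+w)}{\Gamma(1+s)\Gamma(1+w)}\int_0^1dz\,z^s(1-z)^wg(z).
$$

The brackets we need are

$$
[1]=\frac1{1-t},\qquad\Big[\frac1z\Big]=\frac1s,\qquad\Big[\frac1{1-z}\Big]=\frac1w,
$$

$$
\Big[\frac1{z^2}\Big]=\frac t{s(1-s)},\qquad\Big[\frac1{(1-z)^2}\Big]=\frac t{w(1-w)} .
$$

Expanding $T$ gives $-\frac{\alpha'}2T=w\,p_2p_3-t\,p_2q_3-s\,p_3q_2-\frac2{\alpha'}st\,c_2\cdot c_3$. Hence

$$
[\Lambda]=\frac{\alpha'^2}{sw}\Big(-\frac{\alpha'}2T+\epsilon\,\frac{st}{1-w}\,U\Big),\qquad[\bar\Lambda]=\alpha'\,t\,\rho .\tag{4.8}
$$

Inserting this in (4.1), with $\delta=-\frac14\alpha'P^2$, we obtain

$$
P^2K_{123}\Big|_{P^2=0}={\cal V}\rho\,\Big(-2\alpha'T+4\epsilon\,\frac{st}{1+s+t}\,U\Big).\tag{4.9}
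$$

At lowest order this reproduces the first term of (4.6), including its normalization. This is an independent check of the nonlinear terms in (2.3).

**Comparison.** Let $\sigma$ be the multilinear part of (2.8). The two cubic expressions in (2.8) have multilinear parts $2T$ and $4U$. Equations (4.6) and (4.9) therefore say that $\sigma'=\sigma$ when $s+t+w=0$.

At each order in $\alpha'$, the difference $\sigma'-\sigma$ is a polynomial in the scalar products of $k_1,k_2,k_3,c_2,c_3$. Apart from $k_a^2=0$ these are independent, so the difference is divisible by $P^2$. The quotient is symmetric under $2\leftrightarrow3$ and linear in each $c_a$. It defines a local cubic expression $Z$ with $\Sigma'-\Sigma=\partial^2Z$.

Since $K$ enters (2.5)–(2.7) only through $\partial^2K$, we may absorb $Z$ into $Y$. This replaces $\Sigma'$ by $\Sigma$ and proves the result for $b_i=0$.

### 4.5. Linear dilaton

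The vector $b_i$ has weight zero, so the table of Section 4.2 is unchanged. We count $b_i$ as a derivative and reduce with $\Delta$ and $D_i$. Plane waves now obey $k_a^2=2b\cdot k_a$ and $n_a=-c_a\cdot(k_a-2b)$. On their products $\Delta$ still acts as $2\sum_{a<a'}k_a\cdot k_{a'}$. Because indices can be contracted with $b_i$, we replace the index counting of Section 4.3 by the following arguments.

Solutions of the linearization of (2.5)–(2.7) about zero couplings give normal-ordered $(1,1)$ primaries of the free theory. The reduced anomaly therefore has no linear terms.

For the bilinear terms, apply (c) to the product of

$$
\beta\,(-H\bar\beta+2W_i\bar\partial x^i+K\bar\partial u)\qquad\text{and}\qquad(2C_i\partial x^i+N\beta v)\,\bar\partial u .
$$

At $k_1\cdot k_2=0$ its level $(1,1)$ part has exactly one contraction in each sector. It is thus homogeneous in $\alpha'$, and the residue has no corrections. At order $\alpha'^n$, $n\geq1$, the bilinear anomaly must then be a total derivative $\beta\bar\partial\chi$ when $k_1\cdot k_2=0$. In the normalization of (2.3) this means

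$$
{\cal B}_j=\Delta X^{(n)}_j+\partial_j\chi,\qquad {\cal B}^K=\Delta Y^{(n)}+2\partial_u\chi+(\text{terms }HCC),
$$

with $X^{(n)},Y^{(n)},\chi$ local.

Equation (4.5) now reads $D_j{\cal B}_j=0$, which gives $\chi=-D_jX^{(n)}_j$. The bilinear anomaly is then precisely the linearization of (2.3) applied to $(X^{(n)},Y^{(n)})$, and it is cancelled by shifts of $W$ and $K$.

Finally, Section 4.4 holds as written once $P^2$ is replaced by $P\cdot(P-2b)$ and scalar products with $b$ are included among the independent variables.

### 4.6. The dual model

If $N=0$ and the couplings are independent of $u$, the vertices in (4.2) contain $u$ only through $\bar\partial u$. The propagator $\langle\bar\partial u\,\bar\beta\rangle=-\alpha'/\bar z^2$ is symmetric under $\bar\beta\leftrightarrow-\bar\partial u$. This exchange maps the vertices of (4.2) to

$$
-K\beta\bar\beta+H\beta\bar\partial u+2A_i\beta\bar\partial x^i-2C_i\partial x^i\bar\beta ,
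$$

which are those of the first-order form of (2.10). It also interchanges the field equations for $\partial\bar\beta$ and $\partial\bar\partial u$. The two models therefore have the same graphs and the same anomaly coefficients.

## 5. Superstring and heterotic string solutions

In a supersymmetric sector we replace $\partial$ or $\bar\partial$ in (4.2) by the superderivative. The corresponding $\beta$ or $\bar\beta$ becomes a superfield of dimension $\frac12$. In the heterotic theories the gauge fermions are left free.

The weights, the list of operators and the leading-order equations are unchanged, and the product of two vertex operators is again homogeneous in $\alpha'$. Only the functions $\Lambda$ and $\bar\Lambda$ need to be recomputed. We put $V_1$ and the operator produced in the $-1$ picture, and $V_2,V_3$ in the $0$ picture. The overall normalization is fixed by the leading term of (4.6).

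Suppose the $\partial$-sector is supersymmetric. Then $V_1$ contains the fermionic partner of $\beta$, and $V_2,V_3$ acquire three kinds of fermionic terms.

1. There is a term proportional to $f_{a\,ij}\psi^i\psi^j$. It contributes only through the double contraction between $V_2$ and $V_3$, which adds $-\frac12\alpha'^2f_{2\,ij}f_{3\,ij}/(1-z)^2$ to $\Lambda$.
2. The current $\beta v$ is completed by the corresponding current of its superpartners. The charge of $V_1$ is unchanged, so the $p_a$ are as before. The levels of the two currents cancel, which removes the term $-\alpha'^2n_2n_3/(1-z)^2$.
3. There is a term containing $k_a\cdot\psi$, $v$ and the partner of $\beta$. Its single $\psi$ can be contracted only with the same term in the other vertex. The fields left over cannot form the required operator, so it does not contribute.

The net effect is to remove $U$ from (4.7), that is, to set $\epsilon=0$.

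Suppose the $\bar\partial$-sector is supersymmetric. Then $V_1$ contains the partner of $\bar\beta$, and the operator produced contains the partner $\bar\psi^u$ of $u$. Only the terms $(k_a\cdot\bar\psi)\,\bar\psi^u$ in $V_2$ and $V_3$ contribute, and

$$
\bar\Lambda=-\alpha'\frac w{1-\bar z}\Big(\frac1{\bar z}-1\Big)=-\frac{\alpha'w}{\bar z},\qquad[\bar\Lambda]=\alpha'\,t\Big(\frac1s+\frac1t\Big).
$$

This is (4.8) with $\bar\epsilon=0$.

Equation (4.9), and hence (2.5)–(2.9), therefore holds in all four theories. Space-time supersymmetry has not been used.

## 6. Can the correction be removed?

We now show that *there is no scheme in which all leading-order solutions of (2.2) are exact*. This is so already for $b_i=N=0$ and $u$-independent couplings, which is the model of [4]. The obstruction appears at order $\alpha'$ for the bosonic and heterotic strings, and at order $\alpha'^3$ for the type II string.

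Perturb flat space by the three waves of Section 4.4, with $n_a=0$:

$$
H=1+e^{k_1\cdot x},\qquad C_i=\sum_{a=2,3}c_{ai}\,e^{k_a\cdot x},\qquad W_i=C_i+\dots .
$$

There is no source for $K$ at order $C^2$, and the trilinear term is again given by (4.6). In the exact solution the residue of $G_{uu}$ at $P^2=0$ is therefore (4.9). In the leading-order solution it is $-2\alpha'(s^{-1}+t^{-1})T$.

Suppose that local terms could be added to the leading-order solution to make it solve the covariant string equations. Local terms cannot change either residue. The nonlinear ones have no pole at $P^2=0$, and the linear ones multiply $K_{123}$ in $G_{uu}$ by powers of $P^2$.

Nor can they change the incoming waves. These are harmonic and transverse, so the only linear term allowed by rotations and the boost is $\delta G_{ij}\propto\alpha'\partial_i\partial_jH$, which is a coordinate transformation.

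We would then have two perturbative solutions of the same equations with the same incoming waves. Their residues must agree, since each is the same four-point amplitude.

To see that they do not, let $c_2=c_3$ be a unit vector orthogonal to all the $k_a$. On shell $T=4st/\alpha'^2$ and $U=2(s+t)/\alpha'$. The ratio of the exact residue to the leading-order one is then

$$
{\cal V}\,\frac{st\,\rho}{s+t}\Big(1-\epsilon\,\frac{s+t}{1+s+t}\Big)=1+\frac{2\bar\epsilon\,st}{s+t}-\epsilon\,(s+t)+O(\alpha'^2).\tag{6.1}
$$

For the type II string it is ${\cal V}=1+2\zeta(3)st(s+t)+\dots$. In no case is it identically one, which proves the claim.

The suggestion made in footnote 6 of [4] is therefore incorrect, and (2.5)–(2.9) take its place. The invariant residue is visible in (3.3) as the coefficient of the term with the factor $\mu x^1$.

## 7. Concluding remarks

Neither a chiral coupling nor a null Killing vector is needed to solve the string equations to all orders. For the models (2.2) it is enough that the first-order couplings carry two weights under which only finitely many products can contribute to the anomaly. In the chiral null models no products contribute, and the equations are linear. In the general case one cubic product survives, and with it a dependence on $\alpha'$ that no scheme removes.

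The result has the same status as that of [1]: it is a statement to all orders in perturbation theory, in a suitable scheme. We have shown that a local transformation to any given covariant scheme exists, but we have not computed it. Formal series such as (3.2) also do not decide what happens within a string length of a singularity.

It would be interesting to include Ramond–Ramond fields, or to replace the transverse space by a solvable conformal field theory. In the latter case one expects its four-point functions to play the role of the gamma functions in (2.9).

## Appendix A. Leading-order equations

Let $e^+=H^{-1}du$ and $e^-=dv+(K+vN)du+2W_idx^i$. The background (2.2) is

$$
ds^2=e^+e^-+dx_idx^i,\qquad B=\tfrac12e^+\wedge e^--2\,du\wedge C_idx^i,\qquad\sqrt{-G}\,e^{-2\phi}\propto e^{-2b\cdot x}.
$$

The non-zero contravariant components of the field strength are

$$
(dB)^{ivu}=-2\partial_iH,\qquad(dB)^{vij}=-2(W_{ij}-2Hf_{ij}).
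$$

The antisymmetric tensor equation thus gives the first and third equations in (2.3).

By the weight argument of Section 4.2, the only other conditions are those for $C_i$, $N$ and $K$. For $N=0$ and $u$-independent couplings they are eqs. (15) and (16) of [4], which agree with (2.3). The remaining terms are constrained by (2.4) and by the coordinate change $u=g(u')$, $v=v'/\dot g$. Under this change $H$ is a scalar, and

$$
N\to\dot gN-\ddot g/\dot g,\qquad (W_i,C_i)\to\dot g\,(W_i,C_i),\qquad K\to\dot g^2K .\tag{A.1}
$$

The equation for $C_j$ can acquire only the terms $\partial_jN$ and $b_jN$, and (A.1) excludes the second. The coefficient of the first follows from the vacuum case $H=1$, $W_i=2C_i$, $b_i=0$, in which $R_{uj}=\partial_jN-\frac12\partial_iW_{ij}$ [5]. This gives $D_if_{ij}=\partial_jN$. Its divergence is $\Delta N=0$, which is the part of the $uu$-equation linear in $v$.

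In the equation for $K$, the field $C_i$ can appear only through $f_{ij}$. The terms containing $\partial_u$ or $N$ that the weights allow are then

$$
\partial_u\partial_iW_i,\quad b_i\partial_uW_i,\quad N\partial_iW_i,\quad Nb_iW_i,\quad W_i\partial_iN,\qquad
\partial_u^2H,\quad N\partial_uH,\quad H\partial_uN,\quad HN^2 .
$$

Invariance under (2.4) fixes the first five, completing $\Delta K$ to

$$
\Delta K-2(\partial_u+N)D_iW_i-4W_i\partial_iN .
$$

Covariance under (A.1) allows the last four only in the combination $(\partial_u+N)\partial_uH$. Its coefficient is $2$, by eq. (2.12) of [3], which treats $C_i=N=0$. This gives the last equation in (2.3).

## References

[1] G. T. Horowitz and A. A. Tseytlin, "A new class of exact solutions in string theory", Phys. Rev. D51 (1995) 2896, hep-th/9409021.

[2] G. T. Horowitz and A. A. Tseytlin, "On exact solutions and singularities in string theory", Phys. Rev. D50 (1994) 5204, hep-th/9406067.

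[3] C. G. Callan, J. M. Maldacena and A. W. Peet, "Extremal black holes as fundamental strings", hep-th/9510134.

[4] A. A. Tseytlin, "Generalised chiral null models and rotating string backgrounds", hep-th/9603099.

[5] A. Coley, A. Fuster, S. Hervik and N. Pelavas, "Vanishing scalar invariant spacetimes in supergravity", hep-th/0703256; A. Coley, "A class of exact classical solutions to string theory", hep-th/0211062.

[6] D. Amati and C. Klimčík, Phys. Lett. B219 (1989) 443; G. T. Horowitz and A. R. Steif, Phys. Rev. Lett. 64 (1990) 260.

[7] P. Mukhopadhyay, "A universality in pp-waves", arXiv:0704.0085.

[8] T. H. Buscher, Phys. Lett. B201 (1988) 466.

[9] J. Gomis and H. Ooguri, "Non-relativistic closed string theory", hep-th/0009181; Z. Yan and M. Yu, "Background field method for nonlinear sigma models in nonrelativistic string theory", arXiv:1912.03181; Z. Yan, "Torsional deformation of nonrelativistic string theory", arXiv:2106.10021.

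[10] I. Klebanov and L. Susskind, Phys. Lett. B200 (1988) 446; R. Brustein, D. Nemeschansky and S. Yankielowicz, Nucl. Phys. B301 (1988) 224; J. Hughes, J. Liu and J. Polchinski, Nucl. Phys. B316 (1989) 15.

[11] A. Sen, "String field theory as world-sheet UV regulator", arXiv:1902.00263.

[12] O. Lunin and P. Shah, "Double field theory and $\alpha'$ corrections: explicit examples", arXiv:2408.04833.

[13] A. A. Tseytlin, "Exact solutions of closed string theory", Class. Quant. Grav. 12 (1995) 2365, hep-th/9505052.

[14] H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B269 (1986) 1.
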